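\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Packing Hypergraphs of Unequal Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two $k$-uniform hypergraphs on $n$ vertices can be placed edge-disjointly whenever the product of their sizes is less than $\binom nk$. We determine how far this classical condition can be relaxed, for every $k$ and all pairs of sizes, up to constant factors. The true threshold exceeds the product bound by a factor that oscillates between $1$ and $n^{1/k}$. Below the threshold every pair packs. Above it, some pair is forced to share a constant fraction of the edges it would share under a random placement. The proof fixes a few overloaded vertices by a random process, and then applies the local lemma.
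\end{abstract}

\section{Introduction}

When can two structures on the same ground set be moved out of each other's way? Two hypergraphs on $n$ vertices are said to \emph{pack} if one of them can be relabeled so that they share no edge. The oldest sufficient condition comes from symmetry. Relabelings act transitively on $k$-sets, so a random relabeling of a $k$-uniform hypergraph $G$ shares $|G||H|/\binom nk$ edges with $H$ on average. If this number is less than one, the pair packs (Sauer and Spencer, 1978; Naroski, 2009).

For graphs, the gap between this \emph{product bound} and the truth is well understood. Bollob\'as and Eldridge (1978) showed that a graph with at most $\alpha n$ edges, $\alpha<1/2$, packs with every graph that has at most $c_\alpha n^{3/2}$ edges. This improves on the product bound by a factor of order $\sqrt n$.\footnote{See Brandt (1995) and Bollob\'as, Kostochka and Nakprasit (2005) for refinements. Kostochka, Stocker and Hamburger (2013) treat non-uniform hypergraphs with a linear number of edges. R\"odl, Ruci\'nski and Taraz (1999) and Conlon (2009) give conditions in terms of maximum degrees.} For $k\ge3$, the closest work we know concerns hypergraphs of comparable size. Naroski (2009) asked for the least total size $m_k(n)$ of a pair that does not pack. Konarski, Wo\'zniak and \.Zak (2022) showed that it has order $n^{k/2}$ for even $k$, and left a polynomial gap for odd $k$.

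An example with triples shows what can prevent a packing. Split the vertices into $q$ equal groups, and let $G$ cover every pair that lies inside a group by some triple. Let $H$ consist of all triples with at least two vertices in a fixed set of $q+1$ \emph{hubs}. However we relabel, two hubs land in the same group, and the triple of $G$ that covers them belongs to $H$. The sizes are of order $n^2/q$ and $q^2n$. Their product exceeds $n^3$ by a factor of $q$, which is the cost of using the pigeonhole principle.

Could a more intricate pair, with hubs at many scales and on both sides, be an obstruction at a lower cost? Our main result is that it cannot. The example has an analogue in every uniformity, and these analogues determine the packing threshold for all pairs of sizes. Outside the narrow window of constant factors around the threshold, we also determine the order of the largest overlap that can be forced. It is zero below the threshold, and of the same order as the random average above it.

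Both parts of the argument concern edge counts alone. We make no assumption about degrees, which is why the local lemma does not apply directly. We do not determine the leading constants.

\section{The Model}

\subsection{Packings and overlaps}

Fix $k\ge2$. Throughout, $G$ and $H$ are $k$-uniform hypergraphs on vertex sets $U$ and $W$, each of size $n$. We identify a hypergraph with its set of edges. Constants, including those in asymptotic notation, depend only on $k$.

The \emph{overlap} of a bijection $\pi\colon U\to W$ is the number of edges $e\in G$ with $\pi(e)\in H$. The pair \emph{packs} if some bijection has overlap zero.

\begin{definition}
The \emph{forced overlap} $\omega(\alpha,\beta)$ is the largest integer $w$ for which there are $G$ and $H$, with $|G|\le\alpha$ and $|H|\le\beta$, such that every bijection has overlap at least $w$.
\end{definition}

Thus $\omega(\alpha,\beta)=0$ exactly when all pairs of these sizes pack.

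\subsection{The product bound}

A uniformly random bijection sends each edge of $G$ to a uniformly random $k$-set. Since $\binom nk\ge(n/k)^k$, it follows that
\begin{equation}\label{eq:avg}
\omega(\alpha,\beta)\le\frac{\alpha\beta}{\binom nk}\le k^k\,\frac{\alpha\beta}{n^k}.
\end{equation}

\subsection{The threshold}

Let $1\le a<n^k$. Define integers $j,i\in\{1,\dots,k\}$ by
\[
n^{j-1}\le a<n^j,\qquad i+j=k+1 .
\]

\begin{definition}
The \emph{excess} and the \emph{threshold} at $a$ are
\[
Q(a)=\min\left\{\Big(\frac{n^j}{a}\Big)^{1/(j-1)},\ \Big(\frac{a}{n^{j-1}}\Big)^{1/i}\right\},
\qquad
T(a)=Q(a)\,\frac{n^k}{a}.
\]
When $j=1$, the first term of the minimum is omitted.
\end{definition}

Write $Q=Q(a)$ and $T=T(a)$. The definition gives
\begin{equation}\label{eq:facts}
aT=Qn^k,\qquad aQ^{j-1}\le n^j,\qquad TQ^{i-1}\le n^i,\qquad 1\le Q\le n^{1/k}.
\end{equation}
The upper bound on $Q$ follows by multiplying the two middle inequalities.

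The excess equals $1$ at the integer powers of $n$. For $j\ge 2$ it rises to $n^{1/k}$ at $a=n^{j-(j-1)/k}$, and then falls back. For triples, with $a=n^x$ and $T(a)=n^y$, the threshold is as follows.
\[
\begin{array}{c|ccccc}
x&[0,1)&[1,\frac53]&[\frac53,2]&[2,\frac73]&[\frac73,3)\\[2pt]\hline
\rule{0pt}{14pt}y&3-\frac{2x}3&\frac{5-x}2&5-2x&1&\frac{3(3-x)}2
\end{array}
\]
In every uniformity, the only discontinuity is at $a=n$. This is the scale at which $G$ can stop having isolated vertices.

\section{The Packing Threshold}

We first describe pairs that cannot be separated, and then show that all substantially smaller pairs pack. The proofs are in Appendix~\ref{sec:proofs}.

\subsection{Above the threshold}

\begin{theorem}\label{thm:above}
Let $C=(8k)^k$, $n\ge k$ and $1\le a<n^k$. If $Ca\le\alpha\le n^k$ and $C\,T(a)\le\beta\le n^k$, then
\[
\omega(\alpha,\beta)=\Theta\!\left(\frac{\alpha\beta}{n^k}\right).
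\]
In particular, some pair with $|G|\le\alpha$ and $|H|\le\beta$ does not pack.
\end{theorem}

The construction generalizes the example in the introduction. For some $h\le k$, one hypergraph covers all $h$-sets that lie inside one of about $q$ groups. The other consists of all $k$-sets that contain $h$ vertices from a set of order $q$ hubs. The two terms in the definition of $Q(a)$ correspond to the two ways of assigning these roles to $G$ and $H$.\footnote{The ingredients are standard. The division into groups is Tur\'an's construction, and a covering design is played against a star in Konarski, Wo\'zniak and \.Zak (2022). The main new content of this paper is the matching packing theorem.}

\subsection{Below the threshold}

\begin{theorem}\label{thm:below}
There are $c>0$ and $n_0$ such that the following holds for all $n\ge n_0$ and $1\le a<n^k$. If $|G|\le ca$ and $|H|\le c\,T(a)$, then $G$ and $H$ pack.
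\end{theorem}

Together, the two theorems locate the boundary of the packing region up to a constant factor in each coordinate.

To see why Theorem~\ref{thm:below} should hold, note that a random bijection has overlap $O(Q)$ on average. If the responsibility for this overlap were spread thinly over the vertices, the local lemma would produce a packing. We therefore begin by finding partners for the vertices that carry too much of it. Doing so can overload other vertices, on either side, and these are matched in turn. A potential argument shows that the cascade ends after $O(Q)$ steps.

It remains to ensure that the cascade does not itself create a common edge. By \eqref{eq:facts}, $G$ is sparse enough that the partners of the overloaded vertices of $H$ can be chosen with no $j$ of them in an edge of $G$. Likewise, the partners of the overloaded vertices of $G$ can be chosen with no $i$ of them in an edge of $H$. A common edge would need $k$ matched pairs, and at most $(j-1)+(i-1)=k-1$ are available.\footnote{The weights we use are in the style of Erd\H os and Selfridge (1973). Treating dangerous locations separately, before applying the local lemma to the rest, goes back at least to Beck (1991).}

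\section{Consequences}

The point at which the threshold crosses the diagonal gives the order of Naroski's parameter. The even case is the known result quoted above.

\begin{corollary}\label{cor:diag}
We have $m_k(n)=\Theta(n^{k/2})$ for even $k$, and $m_k(n)=\Theta(n^{k/2+1/(2k)})$ for odd $k$.
\end{corollary}

Several hypergraphs pack if they can be placed on one vertex set with no edge used twice. For a bounded number of hypergraphs, only the two largest matter.

\begin{corollary}\label{cor:many}
Let $n\ge n_0$ and $1\le a<n^k$. Let $G_1,\dots,G_\ell$ be $k$-uniform hypergraphs on $n$ vertices with $|G_1|\ge\dots\ge|G_\ell|$. If $(\ell-1)|G_1|\le ca$ and $|G_2|\le c\,T(a)$, then they pack.
\end{corollary}

For fixed $\ell$, Theorem~\ref{thm:above} shows that this is best possible up to constant factors.

\section{Conclusions}

The product bound uses only the transitivity of the symmetric group on $k$-sets. We have shown exactly when, and by what order of magnitude, the finer structure of this action improves on it. The improvement is never more than $n^{1/k}$, and the pigeonhole construction always accounts for it.

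Two questions remain. The first is to find the leading constants, which for large $k$ appear to involve hypergraph Tur\'an densities. The second is to find the threshold when the number of hypergraphs grows with $n$. There Corollary~\ref{cor:many} need not be sharp, since we control how the earlier hypergraphs are placed.

\appendix

\section{The Local Lemma for Bijections}\label{sec:lll}

A \emph{matching} between two disjoint sets is a set of pairs, with one endpoint in each set, no two of which share an endpoint. We regard bijections as matchings.

We use one external result. It is the lopsided local lemma of Erd\H os and Spencer (1991), combined with the negative dependency graph of Lu and Sz\'ekely (2007, Theorem 1).

\begin{lemma}\label{lem:lll}
Let $\sigma$ be a uniformly random bijection between two finite sets of equal size. Let $(P_s)$ be a finite family of nonempty matchings between them, and let $E_s$ be the event $P_s\subseteq\sigma$. Write $s\sim t$ if $P_s\cup P_t$ is not a matching. If there are $x_s\in[0,1)$ with
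\[
\Pr(E_s)\le x_s\prod_{t\sim s}(1-x_t)\quad\text{for all }s,
\]
then with positive probability no $E_s$ occurs.
\end{lemma}

The following form is the one we need.

\begin{lemma}\label{lem:load}
In the setting of Lemma~\ref{lem:lll}, suppose that each $P_s$ has at most $k$ pairs. Suppose also that, for each vertex $v$, the sum of $\Pr(E_s)$ over the matchings $P_s$ that cover $v$ is at most $1/(8k)$. Then some bijection contains no $P_s$.
\end{lemma}

\begin{proof}
Take $x_s=2\Pr(E_s)<1$. If $t\sim s$, then $P_t$ covers one of the at most $2k$ vertices covered by $P_s$. Hence $\sum_{t\sim s}x_t\le2\cdot2k/(8k)=1/2$, and so $\prod_{t\sim s}(1-x_t)\ge1/2$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:above}}

\begin{lemma}\label{lem:construction}
Let $n\ge k$, let $h\in\{1,\dots,k\}$, and let $q\ge1$ be real. With $C=(8k)^k$, suppose that
\[
C\,\frac{n^h}{q^{h-1}}\le\alpha\le n^k,\qquad C\,q^hn^{k-h}\le\beta\le n^k .
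\]
Then $\omega(\alpha,\beta)\ge\alpha\beta/\big((32k)^k\,k!\,n^k\big)$.
\end{lemma}

\begin{proof}
We first construct $H$. Let $\rho=\lfloor(\beta/n^{k-h})^{1/h}\rfloor$. The number being rounded lies between $8kq$ and $n$, so
\[
4kq\le\rho\le n,\qquad \rho^h\ge\frac{\beta}{2^hn^{k-h}} .
\]
Fix $R\subseteq W$ of size $\rho$, and let $H$ consist of all $k$-sets with at least $h$ vertices in $R$. Then $|H|\le\rho^hn^{k-h}\le\beta$.

We next construct $G$. For a positive integer $p$, put $f(p)=2^hn^h/p^{h-1}$. Let $p$ be the largest integer in $[1,\lceil q\rceil]$ such that
\[
\alpha\le2^kn^{k-h}f(p).
\]
It exists because $p=1$ qualifies. Note that $p\le2q\le\rho/(2k)$.

Put $z=\alpha/f(p)$. We claim that $1\le z\le2^kn^{k-h}$. The upper bound holds by the choice of $p$. If $p=\lceil q\rceil$, then $f(p)\le2^hn^h/q^{h-1}\le\alpha$. Otherwise, maximality gives $\alpha>2^kf(p+1)\ge f(p)$. This proves the claim.

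Let $\lambda=\min\{\lfloor z\rfloor,\binom{n-h}{k-h}\}$. Since $\binom{n-h}{k-h}\ge(n/k)^{k-h}$, we have $\lambda\ge z/(2k)^k$. Split $U$ into $p$ groups, each of size at most $\lceil n/p\rceil\le2n/p$. At most $p(2n/p)^h=f(p)$ sets of size $h$ lie inside a group. For each of them, choose $\lambda$ distinct $k$-sets containing it. Let $G$ consist of all the chosen sets. Then $|G|\le\lambda f(p)\le\alpha$.

Now let $\pi\colon U\to W$ be any bijection, and suppose the groups contain $y_1,\dots,y_p$ vertices of $\pi^{-1}(R)$. By convexity, and since $\rho/p\ge2h$, the number of $h$-subsets of $\pi^{-1}(R)$ that lie inside a group is
\[
\sum_{s=1}^p\binom{y_s}{h}\ge\frac1{h!}\sum_{s=1}^p\max\{y_s-h,0\}^h
\ge\frac p{h!}\Big(\frac\rho p-h\Big)^h\ge\frac{\rho^h}{2^k\,k!\,p^{h-1}} .
\]
Each of these subsets lies in at least $\lambda$ edges of $G$, and $\pi$ maps all such edges into $H$. An edge has at most $2^k$ subsets. The overlap is therefore at least
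\[
\frac{\lambda}{2^k}\cdot\frac{\rho^h}{2^k\,k!\,p^{h-1}}
\ge\frac1{2^k(2k)^k}\cdot\frac{\alpha p^{h-1}}{2^hn^h}\cdot\frac{\beta}{2^hn^{k-h}\cdot 2^k\,k!\,p^{h-1}}
\ge\frac{\alpha\beta}{(32k)^k\,k!\,n^k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:above}]
The upper bound is \eqref{eq:avg}. For the lower bound, let $q=Q(a)$.

If the first term attains the minimum in the definition of $Q(a)$, then $a=n^j/q^{j-1}$ and $T(a)=q^jn^{k-j}$. We apply Lemma~\ref{lem:construction} with $h=j$.

Otherwise $a=q^in^{k-i}$ and $T(a)=n^i/q^{i-1}$. We apply the lemma with $h=i$ and with $\alpha$ and $\beta$ exchanged, noting that $\omega$ is symmetric.

The resulting lower bound is positive, so the pair constructed does not pack.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:below}}

Set
\[
\delta=\frac1{8k},\qquad K=\frac{8\cdot4^k\,k!}{\delta},\qquad c=\frac1{16k\,(8K)^k},\qquad r=\lceil KQ\rceil .
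\]
By \eqref{eq:facts}, $r\le2KQ\le2Kn^{1/k}$. Choose $n_0\ge2k$ so that $2Kn^{1/k}\le n/4$ for all $n\ge n_0$. Then $r\le n/4$. We take $U$ and $W$ to be disjoint.

\paragraph{Conflicts and loads.}
A \emph{conflict} is a bijection from an edge of $G$ to an edge of $H$, regarded as a matching with $k$ pairs. There are $k!\,|G||H|$ conflicts. A packing is a bijection $U\to W$ that contains none of them.

Let $M$ be a matching between $U$ and $W$. A conflict $\gamma$ is \emph{alive} if $\gamma\cup M$ is a matching. Its \emph{weight} is $(4/n)^{|\gamma\setminus M|}$ if it is alive, and zero otherwise. Let $\Phi(M)$ be the total weight of all conflicts.

For a vertex $v\in U\cup W$ not covered by $M$, its \emph{load} $L_M(v)$ is the total weight of the conflicts that cover $v$. We call $v$ \emph{heavy} if $L_M(v)>\delta$.

\begin{lemma}\label{lem:process}
There is a matching $M$ with at most $n/4$ pairs that contains no conflict and leaves no vertex heavy.
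\end{lemma}

\begin{proof}
We build $M$ by a random process, together with two sets $S\subseteq U$ and $S'\subseteq W$. All three start empty. At any time, let $N$ be the number of edges of $G$ with at least $j-1$ vertices in $S$. Let $N'$ be the number of edges of $H$ with at least $i-1$ vertices in $S'$.

The process stops as soon as one of the following holds:
\begin{enumerate}
\item[(a)] no vertex is heavy;
\item[(b)] $r$ steps have been made;
\item[(c)] $N>n/(4k)$ or $N'>n/(4k)$.
\end{enumerate}
Otherwise it takes the first heavy vertex $v$, in some fixed order of $U\cup W$, and makes a step.
\begin{itemize}
\item If $v\in W$, choose $u$ uniformly among the uncovered vertices of $U$ that lie in none of the $N$ edges just counted. Add $(u,v)$ to $M$, and add $u$ to $S$.
\item If $v\in U$, choose $w$ uniformly among the uncovered vertices of $W$ that lie in none of the $N'$ edges just counted. Add $(v,w)$ to $M$, and add $w$ to $S'$.
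\end{itemize}
When a step is made, at least $n-r-k\cdot n/(4k)\ge n/2$ partners are available. Hence, conditionally on the past, any given vertex is chosen as the partner with probability at most $2/n$.

\medskip\noindent\emph{The matching never contains a conflict.}
By the rule for choosing partners, no edge of $G$ ever has $j$ vertices in $S$, and no edge of $H$ ever has $i$ vertices in $S'$. Every pair of $M$ has an endpoint in $S\cup S'$. A conflict contained in $M$ would therefore have at most $(j-1)+(i-1)=k-1$ pairs, which is impossible.

\medskip\noindent\emph{Condition (b) is unlikely.}
Consider a step at the heavy vertex $v$. If a conflict does not cover $v$, then the new pair does not belong to it, so its weight does not increase.

If an alive conflict covers $v$, it stays alive only if the chosen partner is the one it prescribes for $v$. This has probability at most $2/n$, and it multiplies the weight by $n/4$. The expected weight of such a conflict is therefore at most half its current weight.

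It follows that the step decreases $\Phi$ by at least $L_M(v)/2>\delta/2$ in conditional expectation. Let $\tau\le r$ be the total number of steps. Summing over the steps, and using $\Phi\ge0$, gives $\mathbb E\tau\le2\Phi(\emptyset)/\delta$. By \eqref{eq:facts},
\[
\Phi(\emptyset)=k!\,|G||H|\,(4/n)^k\le4^k\,k!\,Q .
\]
Thus $\mathbb E\tau\le KQ/4\le r/4$, and $\Pr(\tau=r)\le1/4$.

\medskip\noindent\emph{Condition (c) is unlikely.}
Fix a set $D\subseteq U$ of size $j-1$. For $D$ to be contained in the final set $S$, its elements must be chosen at distinct steps. There are at most $r^{j-1}$ ways to specify these steps. By successive conditioning, each has probability at most $(2/n)^{j-1}$. Hence, using \eqref{eq:facts}, the final value of $N$ satisfies
\[
\mathbb EN\le|G|\binom k{j-1}\Big(\frac{2r}n\Big)^{j-1}
\le2^k(4K)^k\,\frac{c\,aQ^{j-1}}{n^{j-1}}\le(8K)^kcn=\frac n{16k}.
\]
This includes the case $j=1$, in which $N=|G|$. By Markov's inequality, $\Pr(N>n/(4k))\le1/4$. The same calculation, with $TQ^{i-1}\le n^i$ in place of $aQ^{j-1}\le n^j$, gives $\Pr(N'>n/(4k))\le1/4$.

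\medskip
With probability at least $1/4$, neither (b) nor (c) holds when the process stops. In that event (a) holds, and $|M|\le r\le n/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
Let $M$ be the matching given by Lemma~\ref{lem:process}. It leaves $n'\ge3n/4$ vertices uncovered on each side. Let $\sigma$ be a uniformly random bijection between these two sets.

For each alive conflict $\gamma$, put $P_\gamma=\gamma\setminus M$. This is a matching between uncovered vertices, and it is nonempty because $M$ contains no conflict. If it has $d\le k$ pairs, then
\[
\Pr(P_\gamma\subseteq\sigma)=\frac1{n'(n'-1)\cdots(n'-d+1)}\le\Big(\frac4n\Big)^d,
\]
since $n'-k\ge n/4$. The right-hand side is the weight of $\gamma$. As no vertex is heavy, the probabilities of the matchings $P_\gamma$ that cover a given vertex sum to at most $\delta=1/(8k)$.

By Lemma~\ref{lem:load}, some $\sigma$ contains no $P_\gamma$. Then the bijection $M\cup\sigma$ contains no alive conflict. It contains no other conflict either, since any conflict contained in it is compatible with $M$, and so is alive. Hence $M\cup\sigma$ is a packing.
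\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:diag} and~\ref{cor:many}}

\begin{proof}[Proof of Corollary~\ref{cor:diag}]
If $k=2t$, take $a=n^t$. Then $Q(a)=1$ and $T(a)=a$.

If $k=2t+1$, take $a=n^{t+(t+1)/k}=n^{k/2+1/(2k)}$. Then $i=j=t+1$, and both terms in the definition of $Q(a)$ equal $n^{1/k}$. Again $T(a)=a$.

In either case, Theorems~\ref{thm:above} and~\ref{thm:below} give $ca\le m_k(n)\le2Ca$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:many}]
Place the hypergraphs in order. When we reach $G_s$, with $s\ge2$, the union of those already placed has at most $(\ell-1)|G_1|\le ca$ edges, while $|G_s|\le|G_2|\le c\,T(a)$. By Theorem~\ref{thm:below}, $G_s$ packs with this union.
\end{proof}

\begin{thebibliography}{99}

\bibitem{beck} J.~Beck (1991). An algorithmic approach to the Lov\'asz local lemma. I. \emph{Random Structures \& Algorithms} 2, 343--365.

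\bibitem{be} B.~Bollob\'as and S.~E. Eldridge (1978). Packings of graphs and applications to computational complexity. \emph{Journal of Combinatorial Theory, Series B} 25, 105--124.

\bibitem{bkn} B.~Bollob\'as, A.~Kostochka and K.~Nakprasit (2005). On two conjectures on packing of graphs. \emph{Combinatorics, Probability and Computing} 14, 723--736.

\bibitem{brandt} S.~Brandt (1995). An extremal result for subgraphs with few edges. \emph{Journal of Combinatorial Theory, Series B} 64, 288--299.

\bibitem{conlon} D.~Conlon (2009). Hypergraph packing and sparse bipartite Ramsey numbers. \emph{Combinatorics, Probability and Computing} 18, 913--923.

\bibitem{esel} P.~Erd\H os and J.~L. Selfridge (1973). On a combinatorial game. \emph{Journal of Combinatorial Theory, Series A} 14, 298--301.

\bibitem{es} P.~Erd\H os and J.~Spencer (1991). Lopsided Lov\'asz local lemma and Latin transversals. \emph{Discrete Applied Mathematics} 30, 151--154.

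\bibitem{kwz} J.~Konarski, M.~Wo\'zniak and A.~\.Zak (2022). A note on packing of uniform hypergraphs. \emph{Discussiones Mathematicae Graph Theory} 42.

\bibitem{ksh} A.~Kostochka, C.~Stocker and P.~Hamburger (2013). A hypergraph version of a graph packing theorem by Bollob\'as and Eldridge. \emph{Journal of Graph Theory} 74, 222--235.

\bibitem{ls} L.~Lu and L.~Sz\'ekely (2007). Using Lov\'asz local lemma in the space of random injections. \emph{Electronic Journal of Combinatorics} 14, R63.

\bibitem{naroski} P.~Naroski (2009). Packing of nonuniform hypergraphs: product and sum of sizes conditions. \emph{Discussiones Mathematicae Graph Theory} 29, 651--656.

\bibitem{rrt} V.~R\"odl, A.~Ruci\'nski and A.~Taraz (1999). Hypergraph packing and graph embedding. \emph{Combinatorics, Probability and Computing} 8, 363--376.

\bibitem{ss} N.~Sauer and J.~Spencer (1978). Edge disjoint placement of graphs. \emph{Journal of Combinatorial Theory, Series B} 25, 295--302.

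\end{thebibliography}

\end{document}
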